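\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{On the Futaki invariant of complete intersections via Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the formula of Arezzo and Della Vedova for the Futaki invariant of the zero scheme of sections of a vector bundle on a Fano manifold. By Serre duality the graph of the mean weight of the action has a centre of symmetry, and the formula says that the asymptote of the graph passes through this centre. Neither the Hirzebruch--Riemann--Roch theorem nor its equivariant version is used, and the zero scheme may be reducible or non-reduced.
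\end{abstract}

\section{Introduction}

\noindent A basic obstruction to the existence of a K\"ahler metric of constant scalar curvature in a given class is the invariant found by Futaki \cite{Fu}. Through the work of Ding--Tian \cite{DT}, Tian \cite{T} and Donaldson \cite{D02} it became the numerical test for $K$-stability. In that role it has to be evaluated on degenerations of a manifold, so one wants formulae which remain valid on very singular schemes.

\noindent For normal Fano complete intersections in projective space such a formula is due to Lu \cite{Lu}. It was proved again by Yotov \cite{Y} with equivariant Chow groups, and by Phong--Sturm \cite{PS} with Deligne pairings. Arezzo and Della Vedova \cite{AD} then treated sections of vector bundles of any rank, with no condition on the singularities. Their main theorem is the subject of this paper.

\noindent The setting is the following. The group $\C^\times$ acts through $\rho$ on a Fano manifold $M$ of dimension $n$, and hence on $L=K_M^{-1}$. A linearized vector bundle $E$ of rank $k$ satisfies $(\det E)^q\simeq L^p$ equivariantly, with $q\neq0$. The sections $\sigma_1,\dots,\sigma_s$ of $E$ have weights $\alpha_1,\dots,\alpha_s$, and their common zero scheme $X$ has dimension $n-sk$.

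\begin{thm}[{\cite[Theorems 1.1 and 3.1]{AD}}]\label{thm:intro}
The Futaki invariant of $X$ is
\begin{equation}\label{eq:intro}
F(X,L|_X,\rho)=\frac{ps-q}{2q}\,\frac{a_0(X)}{d_0(X)}-\frac k2\sum_{j=1}^s\alpha_j .
\end{equation}
Here $d_0(X)$ and $a_0(X)$ are the leading coefficients of the Hilbert and weight polynomials of $(X,L|_X)$. They are given by the characteristic numbers \eqref{eq:d0} and \eqref{eq:a0} below.
\end{thm}

\noindent The difficulty is that the definition of $F$ also involves the second coefficients $d_1$ and $a_1$. In \cite{AD} all four coefficients are computed. One applies the ordinary and the equivariant Riemann--Roch theorems to a Koszul resolution, uses the Borel--Serre identity between Chern characters and Todd classes, and expands. Most of the resulting terms cancel in $F$. A later alternative, at least for normal $X$, is to combine adjunction with the intersection formula of Wang \cite{W} and Odaka \cite{O}. That formula itself contains the computation of $d_1$ and $a_1$, which in \cite[Lemma 3.5]{O} is a two-term Riemann--Roch theorem on a singular variety. For intersections of hypersurfaces there is also an elementary computation by finite differences, due to Isopoussu \cite[Appendix A.2]{I}.

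\noindent Our proof never computes $d_1$ or $a_1$. Let $\varphi(m)$ be the mean of the weights on $H^0(X,L^m)$. For large $m$ it is a rational function, and by definition its asymptote is the line $y=(a_0/d_0)x-F$. Passing to a dual representation changes the sign of the weights, so Serre duality gives
\[
\varphi(x)+\varphi\Big(\frac{ps-q}{q}-x\Big)=k\sum_{j=1}^s\alpha_j .
\]
The asymptote satisfies the same identity, and this is \eqref{eq:intro}. No characteristic class enters this argument. Chern classes appear only afterwards, to express $d_0$ and $a_0$ as degrees.

\noindent The ingredients are all known. The twist which makes the $\sigma_j$ invariant and the use of the Koszul complex are taken from \cite{AD}. Reading a weight as an Euler characteristic on a bundle over $\PP^1$ is a device of Donaldson \cite{D05}, which also underlies \cite{W,O}. The symmetry of Hilbert functions under duality is classical, see \cite{St,BLS}. On toric varieties, where duality becomes Ehrhart reciprocity, Jin and Rubinstein \cite{JR} have studied the mean weight in the form of a quantized barycenter. What we add is the observation that the symmetry of the mean weight already contains Theorem \ref{thm:intro}.

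\noindent The theorem is proved in Section \ref{sec:main}, for an arbitrary linearization of $L$, from three short lemmata proved in Section \ref{sec:lem}. Section \ref{sec:lin} recovers the second formula of \cite{AD} from the same asymptote, and Section \ref{sec:ex} works out a non-reduced example. Neither is needed for Theorem \ref{thm:intro}.

\section{Preliminaries}\label{sec:pre}

Throughout, $(M,L)$ is a connected polarized manifold of dimension $n$, with a $\C^\times$-action $\rho$ linearized on $L$. The canonical bundle $K_M$ always carries the linearization induced by $d\rho$. We write $\C_\beta$ for the trivial line bundle on which $t$ acts by $t^\beta$.

For an invariant closed subscheme $X\subset M$ and a linearized vector bundle $V$, put
\[
\chi(X,V)=\sum_i(-1)^i\dim H^i(X,V),\qquad
w(X,V)=\sum_i(-1)^i\,{\rm wt}\,H^i(X,V),
\]
where ${\rm wt}$ is the sum of the weights of a representation. Both are additive on equivariant exact sequences, and
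\begin{equation}\label{eq:twist}
w(X,V\otimes\C_\beta)=w(X,V)+\beta\,\chi(X,V).
\end{equation}
Let $d=\dim X$. By Lemma \ref{lem:poly}, the numbers $\chi(X,L^m)$ and $w(X,L^m)$ are, for all $m\in\mathbb Z$, the values of polynomials
\[
h_X(x)=d_0x^d+d_1x^{d-1}+\cdots,\qquad w_X(x)=a_0x^{d+1}+a_1x^d+\cdots .
\]
Since $L$ is ample, $d_0>0$ and only $H^0$ contributes for $m\gg0$.

\begin{defn}[\cite{D02}, with the sign of \cite{AD}]
The \emph{Futaki invariant} of $X$ is $F(X,L|_X,\rho)=a_0d_1/d_0^2-a_1/d_0$. Equivalently, the \emph{mean weight} $\varphi_X=w_X/h_X$ satisfies
\begin{equation}\label{eq:asym}
\varphi_X(x)=\frac{a_0}{d_0}\,x-F(X,L|_X,\rho)+O(1/x)\qquad\text{as }x\to\pm\infty .
\end{equation}
\end{defn}

We shall use three textbook facts.
\begin{itemize}
\item[(A)] \emph{Serre duality on a manifold} \cite{Se}. For a vector bundle $V$ on $M$, the pairing $H^i(M,V)\times H^{n-i}(M,K_M\otimes V^*)\to\C$ is perfect. It is given by integrating $(n,n)$-forms, so it is invariant when $V$ is linearized.
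\item[(B)] \emph{Hilbert--Snapper polynomial and degree} \cite[Chapter I, \S\S1--2]{K}. If $A$ is a line bundle on a projective scheme $Y$ of dimension $e$, then $\chi(Y,A^m)$ is a polynomial in $m\in\mathbb Z$ of degree at most $e$. The coefficient of $m^e$ is $\int_{[Y]}c_1(A)^e/e!$.
\item[(C)] \emph{Regular sections} \cite[\S14.1 and Appendix B.3]{F}. If a section of a rank $b$ bundle $B$ on a projective manifold has zero scheme $Y$ of codimension $b$, then its Koszul complex $\wedge^\bullet B^*$ resolves $\mathcal O_Y$, and $[Y]$ is Poincar\'e dual to $c_b(B)$.
\end{itemize}

Finally we recall the meaning of equivariant characteristic numbers. Let $\C^\times$ act on $U=\C^2\setminus\{0\}$ by scalar multiplication. For $Y$ equal to $M$, $X$ or $V$, let
\[
\bar Y=(U\times Y)/\C^\times .
\]
This is a bundle over $\PP^1$ with fibre $Y$, trivial on the two standard charts. Thus $\bar V$ is a vector bundle on $\bar M$, and $\bar\C_\beta$ is the pull-back of $\mathcal O_{\PP^1}(\beta)$. The manifold $\bar M$ is projective, because an equivariant projective embedding of $M$ embeds $\bar M$ in a projective bundle over $\PP^1$.

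The bundle $\bar M\to\PP^1$ is the part of the Borel construction lying over $\PP^1\subset\PP^\infty$. So the integral over $M$ of a polynomial of degree $n+1$ in equivariant Chern classes $c_i^G(V)$ is the integral over $\bar M$ of the same polynomial in the $c_i(\bar V)$. The normalization is that of \cite{AD}: the class $c_1^G(\C_\beta)$ is identified with the number $\beta$.

\section{The case $(\det E)^q\simeq K_M^{-p}$}\label{sec:main}

Two linearizations of a line bundle on $M$ differ by a character. Hence every linearization of the anticanonical bundle has the form $K_M^{-1}\otimes\C_c$, and $c=0$ gives the natural one.

\begin{thm}\label{thm:main}
Let $M$ be a Fano manifold of dimension $n$ with a $\C^\times$-action $\rho$, and let $L=K_M^{-1}\otimes\C_c$. Let $E$ be a linearized bundle of rank $k$ with $(\det E)^q\simeq L^p$ equivariantly, where $p,q\in\mathbb Z$ and $q\neq 0$. Suppose that $\sigma_1,\dots,\sigma_s\in H^0(M,E)$ satisfy $\rho(t)\cdot\sigma_j=t^{\alpha_j}\sigma_j$, and that their common zero scheme $X$ has dimension $d=n-sk\ge0$. Put $\alpha=\sum_j\alpha_j$. Then
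\begin{equation}\label{eq:main}
F(X,L|_X,\rho)=\frac{ps-q}{2q}\,\frac{a_0(X)}{d_0(X)}-\frac k2\,\alpha+\frac c2 ,
\end{equation}
and
\begin{align}
d!\;d_0(X)&=\int_Mc_k(E)^s\,c_1(M)^d,\label{eq:d0}\\
(d+1)!\;a_0(X)&=\int_Mc_k^G(E)^s\,c_1^G(L)^{d+1}\notag\\
&\qquad-\alpha\int_Mc_k(E)^{s-1}c_{k-1}(E)\,c_1(M)^{d+1}.\label{eq:a0}
\end{align}
\end{thm}

\begin{rem}
The case $c=0$ is Theorem \ref{thm:intro}. The statement of \cite[Theorem 3.1]{AD} allows any linearization of $L$ and has no term $c/2$, but the proof given there passes to the natural linearization. For the other linearizations the term is necessary. Indeed, twisting $L$ by $\C_{qk}$ and $E$ by $\C_p$ preserves the hypotheses and $F$. It raises $a_0/d_0$ by $qk$ and each $\alpha_j$ by $p$, so it changes the right side of \eqref{eq:intro} by $-qk/2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The scheme $X$ is cut out by the invariant section $(\sigma_1,\dots,\sigma_s)$ of $B=\bigoplus_jE\otimes\C_{-\alpha_j}$. Put $\tau=(ps-q)/q$ and $\kappa=k\alpha-c$. For $m\in\mathbb Z$ let $A=(\det E)^s\otimes L^{-1-m}$. Then, equivariantly,
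\[
K_M\otimes\det B\otimes L^{-m}\simeq A\otimes\C_{-\kappa},\qquad A^q\simeq L^{q(\tau-m)} .
\]
Duality (Lemma \ref{lem:dual}), followed by \eqref{eq:twist} and Lemma \ref{lem:poly}, gives
\begin{align*}
h_X(m)&=(-1)^d\,h_X(\tau-m),\\
w_X(m)&=(-1)^d\big(\kappa\,h_X(\tau-m)-w_X(\tau-m)\big).
\end{align*}
Dividing, we obtain for $m\gg0$
\begin{equation}\label{eq:sym}
\varphi_X(m)+\varphi_X(\tau-m)=\kappa .
\end{equation}
By \eqref{eq:asym}, the left side tends to $\tau a_0/d_0-2F$ as $m\to\infty$. This proves \eqref{eq:main}.

Formula \eqref{eq:d0} is the first part of Lemma \ref{lem:deg}, since $c_{sk}(B)=c_k(E)^s$. For \eqref{eq:a0}, let $u=c_1(\bar\C_1)$ be the class of a fibre $M\subset\bar M$. As $u^2=0$,
\[
c_{sk}(\bar B)=\prod_{j=1}^s\big(c_k(\bar E)-\alpha_ju\,c_{k-1}(\bar E)\big)
=c_k(\bar E)^s-\alpha u\,c_k(\bar E)^{s-1}c_{k-1}(\bar E),
\]
and the second part of Lemma \ref{lem:deg} gives \eqref{eq:a0}.
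\end{proof}

In particular one recovers the proportionality between $F$ and the Mumford weight $\alpha$, which is \cite[Corollary 3.3]{AD}.

\begin{cor}
If moreover $c=0$ and $\int_Mc_k^G(E)^sc_1^G(L)^{d+1}=0$, then
\[
F(X,L|_X,\rho)=-\frac\alpha2\left(k-\frac{q-ps}{q(d+1)}\,
\frac{\int_Mc_k(E)^{s-1}c_{k-1}(E)c_1(M)^{d+1}}{\int_Mc_k(E)^sc_1(M)^d}\right).
\]
\end{cor}

\begin{proof}
Insert \eqref{eq:d0} and \eqref{eq:a0} in \eqref{eq:main}.
\end{proof}

\section{The case $E_j\simeq L^{r_j}$}\label{sec:lin}

When $L$ is unrelated to $K_M$, the mean weight need not be symmetric. If $X$ is cut out by sections of powers of $L$, however, the asymptote of $\varphi_X$ can be read off from $h_M$ and $w_M$. As in \cite{I}, we use finite differences.

\begin{thm}[{\cite[Theorem 4.1]{AD}}]
Let $(M,L,\rho)$ be as in Section \ref{sec:pre}. For $1\le j\le s$ let $\sigma_j\in H^0(M,L^{r_j})$ have weight $\alpha_j$, where $r_j>0$. Suppose that the common zero scheme $X$ has dimension $d=n-s$. Put $\mu=a_0(M)/d_0(M)$, $e=d_1(M)/(n\,d_0(M))$ and $R=\sum_jr_j$. Then
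\[
F(X,L|_X,\rho)=F(M,L,\rho)-\frac12\sum_{j=1}^s(\alpha_j-\mu r_j)
+\frac{2e-R}{2(d+1)}\sum_{j=1}^s\Big(\frac{\alpha_j}{r_j}-\mu\Big).
\]
\end{thm}

\begin{proof}
Put $\alpha=\sum_j\alpha_j$, $\beta=\sum_j\alpha_j/r_j$ and $D_j=r_j\partial_x-\alpha_j\partial_y$. By \eqref{eq:twist}, the polynomial $Q_X(x,y)=w_X(x)+y\,h_X(x)$ takes the value $w(X,L^x\otimes\C_y)$ at integer points, and likewise for $M$. The Koszul resolution for $\bigoplus_jL^{r_j}\otimes\C_{-\alpha_j}$ therefore gives $Q_X=\prod_j(1-\exp(-D_j))\,Q_M$. Since $1-\exp(-D)=\exp(-D/2)(D+D^3/24+\cdots)$, we have, modulo polynomials of total degree at most $d-1$,
\[
Q_X\Big(x+\frac R2,\,y-\frac\alpha2\Big)\equiv D_1\cdots D_sQ_M
=r_1\cdots r_s\big(w_M^{(s)}-\beta h_M^{(s-1)}+y\,h_M^{(s)}\big).
\]
Dividing the value at $y=0$ by the coefficient of $y$ yields
\[
\varphi_X\Big(x+\frac R2\Big)-\frac\alpha2=\frac{w_M^{(s)}-\beta h_M^{(s-1)}}{h_M^{(s)}}+O(1/x).
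\]
Write $F_M=F(M,L,\rho)$. Then $w_M-(\mu x-F_M)h_M$ has degree at most $n-1$, and $h_M-d_0(M)(x+e)^n$ has degree at most $n-2$. Hence
\[
\varphi_X\Big(x+\frac R2\Big)=\frac\alpha2+\mu x-F_M-(\beta-s\mu)\frac{x+e}{d+1}+O(1/x).
\]
By \eqref{eq:asym}, the affine function on the right equals $-F(X,L|_X,\rho)$ at $x=-R/2$. This is the stated formula.
\end{proof}

\section{Proofs of the lemmata}\label{sec:lem}

In this section $(M,L,\rho)$ is as in Section \ref{sec:pre}, $X\subset M$ is an invariant closed subscheme of dimension $d$, and $A$ is a linearized line bundle on $M$.

\begin{lem}\label{lem:poly}
The functions $\chi(X,A^m)$ and $w(X,A^m)$ of $m\in\mathbb Z$ are polynomials, of degrees at most $d$ and $d+1$ respectively. If $A^q\simeq L^r$ equivariantly and $q\ne0$, then
\[
\chi(X,A)=h_X(r/q),\qquad w(X,A)=w_X(r/q).
\]
\end{lem}

\begin{proof}
The trivializations over the two standard charts show that the $i$-th direct image of $\bar A^m$ under $\bar X\to\PP^1$ is the vector bundle $(U\times H^i(X,A^m))/\C^\times$. This is $\bigoplus_\beta\mathcal O_{\PP^1}(\beta)$, where $\beta$ runs over the weights of $H^i(X,A^m)$. Since $\chi(\PP^1,\mathcal O(\beta))=\beta+1$, the Leray spectral sequence gives
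\begin{equation}\label{eq:P1}
\chi(\bar X,\bar A^m)=w(X,A^m)+\chi(X,A^m).
\end{equation}
The first claim now follows from (B), applied to $X$ and to $\bar X$.

For the second, let $P$ be the polynomial with $P(m)=w(X,A^m)$. Then $P(qx)=w_X(rx)$ for all integers $x$, hence also for $x=1/q$. The same argument applies to $\chi$.
\end{proof}

In the next two lemmata, $X$ is the zero scheme of an invariant section of a linearized bundle $B$ of rank $b=n-d$.

\begin{lem}\label{lem:dual}
Let $A'=K_M\otimes\det B\otimes A^{-1}$. Then
\[
\chi(X,A)=(-1)^d\chi(X,A'),\qquad w(X,A)=-(-1)^dw(X,A').
\]
\end{lem}

\begin{proof}
Let $(f,\varepsilon)$ be either $(\chi,1)$ or $(w,-1)$. Dual representations have equal dimensions and opposite weights, so (A) gives $f(M,V)=\varepsilon(-1)^nf(M,K_M\otimes V^*)$. The Koszul resolution in (C) is equivariant because the section is invariant. Using it twice, together with $\wedge^iB\simeq\det B\otimes\wedge^{b-i}B^*$, we get
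\begin{align*}
f(X,A)&=\sum_{i=0}^b(-1)^if(M,A\otimes\wedge^iB^*)\\
&=\varepsilon\sum_{i=0}^b(-1)^{n+i}f(M,A'\otimes\wedge^{b-i}B^*)
=\varepsilon(-1)^{n-b}f(X,A').\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:deg}
The leading coefficients of $h_X$ and $w_X$ are given by
\[
d!\;d_0(X)=\int_Mc_b(B)\,c_1(L)^d,\qquad
(d+1)!\;a_0(X)=\int_{\bar M}c_b(\bar B)\,c_1(\bar L)^{d+1}.
\]
\end{lem}

\begin{proof}
By (B) and \eqref{eq:P1}, the left sides are $\int_{[X]}c_1(L)^d$ and $\int_{[\bar X]}c_1(\bar L)^{d+1}$. The invariant section of $B$ induces a section of $\bar B$ with zero scheme $\bar X$. Now apply (C) on $M$ and on $\bar M$.
\end{proof}

\section{An example: the double line}\label{sec:ex}

We check the signs on a scheme which is nowhere reduced. Let $M=\PP^2$, and let $\C^\times$ act on the coordinates $z_0,z_1,z_2\in H^0(M,\mathcal O(1))$ with weights of sum zero, that of $z_0$ being $\nu$. The induced linearization on $L=\mathcal O(3)$ is the natural one, because $SL(3)$ has no non-trivial characters. Take $E=\mathcal O(2)$ and $\sigma_1=z_0^2$. Then $k=s=1$, $p=2$, $q=3$ and $\alpha=2\nu$.

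For $l>0$, the monomials of degree $l$ not divisible by $z_0^2$ form a basis of $H^0(X,\mathcal O(l))$. There are $2l+1$ of them, and their weights add up to $\nu(l-l^2)$. Setting $l=3m$ we find
\[
\varphi_X(m)=\nu\,\frac{3m-9m^2}{6m+1}=\nu-\frac\nu4\left((6m+1)+\frac3{6m+1}\right).
\]
The graph is symmetric about the point $(-1/6,\nu)=(\tau/2,\kappa/2)$, as \eqref{eq:sym} requires. Its asymptote is $y=-3\nu x/2+3\nu/4$, so $a_0/d_0=-3\nu/2$ and $F=-3\nu/4$. Formula \eqref{eq:intro} gives the same value:
\[
-\frac16\cdot\Big(-\frac{3\nu}2\Big)-\nu=-\frac{3\nu}4 .
\]

\end{document}
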